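\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of well-posedness for a Cahn--Hilliard tumour model
with chemotaxis and active transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garcke and Lam constructed global weak solutions to a Cahn--Hilliard model
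of a tumour interacting with a nutrient through growth, chemotaxis and
active transport. We give a simpler proof of their theorem, in which the
free energy plays no part. Testing the two evolution equations with
$\varphi-\Delta\varphi$ and $\sigma$, where $\varphi$ is the order parameter
and $\sigma$ the nutrient, gives a triangular pair of differential
inequalities that closes for all values of the parameters. The coercivity of
the potential and the restriction on the chemotaxis coefficient can
therefore be dropped. The same estimate covers the model with quasi-static
nutrient, and a single computation gives continuous dependence for both
models.
\end{abstract}

\section{Introduction}

The tumour growth models derived by Garcke, Lam, Sitka and Styles
\cite{GLSS} include the following system, posed in $Q:=\Omega\times(0,T)$
for a bounded domain $\Omega\subset\R^d$ with boundary $\Gamma$ and outer
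normal $\nu$:
\begin{subequations}\label{model}
\begin{alignat}{2}
\pd_t\varphi &= \Div(m(\varphi)\nabla\mu)
   +(\lambda_p\sigma-\lambda_a)h(\varphi) &&\text{ in } Q,\label{model:a}\\
\mu &= A\Psi'(\varphi)-B\Delta\varphi-\chi_\varphi\sigma
   &&\text{ in } Q,\label{model:b}\\
\kappa\pd_t\sigma &= \Div(D(\varphi)(\nabla\sigma-\eta\nabla\varphi))
   -\lambda_c\sigma h(\varphi) &&\text{ in } Q,\label{model:c}\\
0&=\nabla\varphi\cdot\nu=\nabla\mu\cdot\nu
   &&\text{ on }\Gamma\times(0,T),\\
D(\varphi)\nabla\sigma\cdot\nu&=K(\sigma_\infty-\sigma)
   &&\text{ on }\Gamma\times(0,T).
\end{alignat}
\end{subequations}
The order parameter $\varphi$ distinguishes tumour from healthy tissue, $\mu$
is its chemical potential, and $\sigma$ is the concentration of a nutrient,
supplied through the boundary at the level $\sigma_\infty$. The function
$\Psi$ is a potential, $m$ and $D$ are mobilities, and $h$ confines
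proliferation, apoptosis and consumption, with rates $\lambda_p$, $\lambda_a$
and $\lambda_c$, to the tumour. The strengths of chemotaxis and active
transport are $\chi_\varphi$ and $\eta$. Garcke and Lam \cite{GL} analysed two
cases. Their main system, written with a mobility $n$ and a diffusivity
$\chi_\sigma>0$, corresponds to
\begin{equation}\label{dictionary}
\kappa=1,\qquad D=\chi_\sigma n,\qquad \eta=\chi_\varphi/\chi_\sigma,
\end{equation}
and their quasi-static system corresponds to $\kappa=0$.

The main result of \cite{GL} is the existence of global weak solutions in the
case \eqref{dictionary}, in every dimension, for potentials with a globally
Lipschitz derivative. Its proof rests on the balance law for the free energy
\begin{equation}\label{energy}
\int_\Omega A\Psi(\varphi)+\frac B2|\nabla\varphi|^2
+\frac{\chi_\sigma}{2}\sigma^2+\chi_\varphi\sigma(1-\varphi)\dx,
\end{equation}
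which comes from the test functions $\mu$, $\pd_t\varphi$ and
$\chi_\sigma\sigma+\chi_\varphi(1-\varphi)$. Most of the work goes into three
consequences of this choice.
\begin{enumerate}
\item The source in \eqref{model:a} is multiplied by $\mu$, whose mean must
be estimated separately.
\item The third test function creates mixed terms in $\Omega$ and on $\Gamma$.
\item The last term of \eqref{energy} has no sign. It is absorbed after
integration in time, under the hypotheses
\begin{equation}\label{restriction}
\Psi(s)\ge R_1s^2-R_2,\qquad A>\frac{2\chi_\varphi^2}{\chi_\sigma R_1},
\qquad R_1,R_2>0.
\end{equation}
\end{enumerate}

All three disappear if one gives up the free energy. Since $\Psi'$ is
Lipschitz, $\mu$ differs from $B(\varphi-\Delta\varphi)$ by a term whose $H^1$
norm is controlled by those of $\varphi$ and $\sigma$. We therefore test
\eqref{model:a} with $\varphi-\Delta\varphi$ and \eqref{model:c} with
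$\sigma$, and obtain
\begin{align*}
\frac12\ddt\norm{\varphi}_{H^1}^2+c\norm{\mu}_{H^1}^2
&\le C\big(1+\norm{\varphi}_{H^1}^2+\norm{\sigma}_{H^1}^2\big),\\
\frac\kappa2\ddt\norm{\sigma}_{L^2}^2+c\norm{\sigma}_{H^1}^2
&\le C\big(\norm{\varphi}_{H^1}^2+\norm{\sigma_\infty}_{L^2(\Gamma)}^2\big).
\end{align*}
The pair is triangular, in that $\mu$ does not occur in the second line. A
large multiple of the second line thus absorbs the term
$\norm{\sigma}_{H^1}^2$ in the first, and Gronwall's inequality applies. No
lower bound on $\Psi$ and no relation between the parameters is involved.
Moreover, the constants do not depend on $\kappa$, so the quasi-static system,
which has a separate proof in \cite{GL}, needs no further estimate.

Let us place this argument in the literature. The finite element analysis of
Garcke and Trautwein \cite{GT} gives another construction of weak solutions
for $d\le3$. It is also based on \eqref{energy}, and assumes
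$A>4\chi_\varphi^2/(\chi_\sigma R_1)$. Closest to our proof are the treatment
of $\kappa=0$ in \cite[Section 6.2]{GL} and the study of Dirichlet boundary
conditions in \cite{GLD}. We take from these works the idea of testing the
nutrient equation with a large multiple of $\sigma$. Both combine it with the
Ginzburg--Landau energy, and \cite{GLD} obtains in this way bounds that are
uniform in $\kappa$. For a model with elasticity and without active transport,
Garcke, Lam and Signori \cite{GLS} have such bounds under a Robin condition,
with a nutrient that obeys a comparison principle. Testing a fourth order
equation with variable mobility by $-\Delta\varphi$ is familiar from the thin
film equation, see Bernis and Friedman \cite{BF}, and the Galerkin scheme is
the one of \cite{EG,GL}. Our contribution is the observation that this test
function makes the energy method, and with it \eqref{restriction},
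unnecessary for \eqref{model}.

Section \ref{sec:main} contains the statements. Two elementary inequalities
are proved in Section \ref{sec:est}, and the existence theorem is deduced from
them in Section \ref{sec:ex}. Sections \ref{sec:cts} and \ref{sec:quasi}
recover the remaining theorems of \cite{GL}, and Section \ref{sec:disc}
comments on the hypotheses.

\section{Main results}\label{sec:main}

\paragraph{Notation and useful preliminaries.}
Throughout, $T>0$, $d\ge1$, and $\Omega\subset\R^d$ is a bounded Lipschitz
domain. We abbreviate $L^p=L^p(\Omega)$ and $H^1=H^1(\Omega)$. The inner
product and norm of $L^2$ are $(\cdot,\cdot)$ and $\norm{\cdot}$, those of
$L^2(\Gamma)$ carry the subscript $\Gamma$, and
$(u,v)_{H^1}=(u,v)+(\nabla u,\nabla v)$. The pairing of $(H^1)^*$ with $H^1$ is
$\inner{\cdot}{\cdot}$. We use the following textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:poincare} The embedding $H^1\subset L^2$ is compact, and
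$(\norm{\nabla u}^2+\norm{u}_\Gamma^2)^{1/2}$ is an equivalent norm on $H^1$.
\item\label{F:chain} If $f:\R\to\R$ has Lipschitz constant $L$ and $u\in H^1$,
then $f(u)\in H^1$ and $|\nabla f(u)|\le L|\nabla u|$ a.e.
\item\label{F:time} Every $u\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ belongs to
$C([0,T];L^2)$, and $\norm{u}^2$ is absolutely continuous with derivative
$2\inner{\pd_tu}{u}$.
\item\label{F:basis} There is an orthonormal basis $(e_j)$ of $L^2$ consisting
of Neumann eigenfunctions: $e_j\in H^1$ and
$(\nabla e_j,\nabla\zeta)=\Lambda_j(e_j,\zeta)$ for all $\zeta\in H^1$. It is
also an orthogonal basis of $H^1$.
\end{enumerate}
Let $W_k=\operatorname{span}\{e_1,\dots,e_k\}$. By \ref{F:basis}, the
orthogonal projections onto $W_k$ in $L^2$ and in $H^1$ agree on $H^1$. We
denote them by $\Pi_k$; thus $\Pi_k$ increases neither norm. The Laplacian acts
on $W_k$ by $\Delta e_j=-\Lambda_je_j$, so that
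\begin{equation}\label{riesz}
u-\Delta u\in W_k,\qquad (u-\Delta u,\zeta)=(u,\zeta)_{H^1}
\qquad\text{for }u\in W_k,\ \zeta\in H^1.
\end{equation}

\begin{assump}\label{ass}\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item The constants satisfy $A,B,K>0$ and
$\lambda_p,\lambda_a,\lambda_c,\chi_\varphi,\eta\ge0$.
\item $\varphi_0\in H^1$, $\sigma_0\in L^2$ and
$\sigma_\infty\in L^2(0,T;L^2(\Gamma))$.
\item The functions $m,D,h:\R\to\R$ are continuous, with
\[
0<m_0\le m\le m_1,\qquad 0<D_0\le D\le D_1,\qquad 0\le h\le h_\infty
\]
for some constants $m_0,m_1,D_0,D_1,h_\infty$.
\item $\Psi\in C^1(\R)$, and $\Psi'$ is globally Lipschitz.
\end{enumerate}
\end{assump}

This is Assumption 2.1 of \cite{GL} without $\Psi\ge0$ and without
\eqref{restriction}. The letters $c$ and $C$ stand for positive constants that
may change from line to line. They may depend on $\Omega$, $T$ and the
quantities in Assumption \ref{ass}, but never on $k$ or $\kappa\in[0,1]$.

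\begin{defn}\label{def}
Let $\kappa\in[0,1]$. A weak solution of \eqref{model} consists of functions
$\varphi,\mu,\sigma\in L^2(0,T;H^1)$ such that
$\varphi,\kappa\sigma\in H^1(0,T;(H^1)^*)$, $\varphi(0)=\varphi_0$,
$(\kappa\sigma)(0)=\kappa\sigma_0$, and, for a.e.\ $t$ and all $\zeta\in H^1$,
\begin{subequations}\label{weak}
\begin{align}
\inner{\pd_t\varphi}{\zeta}
&=-(m(\varphi)\nabla\mu,\nabla\zeta)
  +((\lambda_p\sigma-\lambda_a)h(\varphi),\zeta),\label{weak:a}\\
(\mu,\zeta)
&=A(\Psi'(\varphi),\zeta)+B(\nabla\varphi,\nabla\zeta)
  -\chi_\varphi(\sigma,\zeta),\label{weak:b}\\
\inner{\pd_t(\kappa\sigma)}{\zeta}
&=-(D(\varphi)(\nabla\sigma-\eta\nabla\varphi),\nabla\zeta)
  -\lambda_c(h(\varphi)\sigma,\zeta)
  -K(\sigma-\sigma_\infty,\zeta)_\Gamma.\label{weak:c}
\end{align}
\end{subequations}
\end{defn}

In the case \eqref{dictionary} this is Definition 2.1 of \cite{GL}, and for
$\kappa=0$ it is Definition 2.2 there. Hence the following result contains
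\cite[Theorem 2.1]{GL}.

\begin{thm}[Existence]\label{thm:ex}
Under Assumption \ref{ass}, for every $\kappa\in(0,1]$ the system
\eqref{model} has a weak solution with
\begin{gather*}
\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*),\qquad
\mu\in L^2(0,T;H^1),\\
\sigma\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*).
\end{gather*}
\end{thm}

The next two statements contain \cite[Theorems 2.2--2.4]{GL}.

\begin{thm}[Continuous dependence]\label{thm:cts}
In addition to Assumption \ref{ass}, let $d\le4$, let $m$ and $D$ be constant,
and let $h$ be Lipschitz. For $\kappa\in[0,1]$ and $i=1,2$, let
$(\varphi_i,\mu_i,\sigma_i)$ be a weak solution with data
$(\varphi_{0,i},\sigma_{0,i},\sigma_{\infty,i})$, and suppose that
$\sigma_1\in L^\infty(0,T;L^2)$. Then the differences
$\varphi=\varphi_1-\varphi_2$, $\mu=\mu_1-\mu_2$, $\sigma=\sigma_1-\sigma_2$
and $g=\sigma_{\infty,1}-\sigma_{\infty,2}$ satisfy
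\begin{multline*}
\sup_{[0,T]}\big(\norm{\varphi}^2+\kappa\norm{\sigma}^2\big)
+\int_0^T\norm{\varphi}_{H^1}^2+\norm{\mu}^2+\norm{\sigma}_{H^1}^2
+\norm{\sigma}_\Gamma^2\dt\\
\le C\Big(\norm{\varphi_{0,1}-\varphi_{0,2}}^2
+\kappa\norm{\sigma_{0,1}-\sigma_{0,2}}^2+\int_0^T\norm{g}_\Gamma^2\dt\Big).
\end{multline*}
Here $C$ depends only on $\norm{\sigma_1}_{L^\infty(0,T;L^2)}$, $\Omega$, $T$,
the constants in $(\mathrm{A1})$ and $(\mathrm{A3})$, and the Lipschitz
constants of $h$ and $\Psi'$.
\end{thm}

For $\kappa>0$ the hypothesis on $\sigma_1$ is automatic by \ref{F:time}, so
the theorem gives uniqueness.

\begin{thm}[Quasi-static nutrient]\label{thm:quasi}
Under Assumption \ref{ass}, the system \eqref{model} with $\kappa=0$ has a weak
solution with $\varphi\in L^\infty(0,T;H^1)$. If
$\sigma_\infty\in L^\infty(0,T;L^2(\Gamma))$, this solution satisfies
$\sigma\in L^\infty(0,T;H^1)$.
\end{thm}

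\section{Useful estimates}\label{sec:est}

Neither of the two lemmas involves time. The first concerns the nutrient
equation.

\begin{lemma}\label{lem:sigma}
For all $\varphi,\psi,\sigma\in H^1$ and $g\in L^2(\Gamma)$,
\begin{multline*}
(D(\psi)(\nabla\sigma-\eta\nabla\varphi),\nabla\sigma)
+\lambda_c(h(\psi)\sigma,\sigma)+K(\sigma-g,\sigma)_\Gamma\\
\ge c\norm{\sigma}_{H^1}^2-C\big(\norm{\varphi}_{H^1}^2+\norm{g}_\Gamma^2\big).
\end{multline*}
\end{lemma}

\begin{proof}
Since $(a-b)\cdot a\ge\frac12|a|^2-\frac12|b|^2$ and $\lambda_ch\ge0$, the
left-hand side is at least
\[
\frac{D_0}2\norm{\nabla\sigma}^2+\frac K2\norm{\sigma}_\Gamma^2
-\frac{D_1\eta^2}2\norm{\nabla\varphi}^2-\frac K2\norm{g}_\Gamma^2 .
\]
Now apply \ref{F:poincare}.
\end{proof}

The second takes the place of the free energy estimate.

\begin{lemma}\label{lem:phi}
Let $\varphi,\sigma\in W_k$,
$\mu=A\Pi_k\Psi'(\varphi)-B\Delta\varphi-\chi_\varphi\sigma$ and
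$w=\varphi-\Delta\varphi$. Then
\[
(m(\varphi)\nabla\mu,\nabla w)-((\lambda_p\sigma-\lambda_a)h(\varphi),w)
\ge c\norm{\mu}_{H^1}^2
-C\big(1+\norm{\varphi}_{H^1}^2+\norm{\sigma}_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
Put $N=1+\norm{\varphi}_{H^1}+\norm{\sigma}_{H^1}$ and write
\[
\mu=Bw+r,\qquad r=A\Pi_k\Psi'(\varphi)-B\varphi-\chi_\varphi\sigma .
\]
By \ref{F:chain}, the boundedness of $h$, and \eqref{riesz}, respectively,
\[
\norm{r}_{H^1}\le CN,\qquad
\norm{(\lambda_p\sigma-\lambda_a)h(\varphi)}\le CN,\qquad
\norm{w}^2=(\varphi,w)_{H^1}\le N\norm{w}_{H^1}.
\]
The expression to be estimated is therefore at least
\[
Bm_0\norm{\nabla w}^2-CN\norm{w}_{H^1}
\ge Bm_0\norm{w}_{H^1}^2-CN\norm{w}_{H^1}
\ge\frac{Bm_0}2\norm{w}_{H^1}^2-CN^2 .
\]
The claim follows because $\norm{\mu}_{H^1}^2\le2B^2\norm{w}_{H^1}^2+CN^2$.
\end{proof}

\section{Global weak solutions}\label{sec:ex}

This section proves Theorem \ref{thm:ex}.

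\subsection{Galerkin approximation}

We seek $\varphi_k,\sigma_k\in H^1(0,T;W_k)$ with initial values
$\Pi_k\varphi_0$ and $\Pi_k\sigma_0$ which, together with
\[
\mu_k:=A\Pi_k\Psi'(\varphi_k)-B\Delta\varphi_k-\chi_\varphi\sigma_k,
\]
satisfy \eqref{weak} for all $\zeta\in W_k$. Equation \eqref{weak:b} holds by
the definition of $\mu_k$. The other two equations form a system
$y'=F(y)+b(t)$ for the coefficients $y\in\R^{2k}$ of $(\varphi_k,\sigma_k)$,
where $b\in L^2(0,T;\R^{2k})$ comes from $\sigma_\infty$. As $m$, $D$, $h$ are
bounded and continuous and $\Psi'$ is Lipschitz, $F$ is continuous and grows at
most linearly. The equation for $y-\int_0^tb$ thus has a continuous right-hand
side of linear growth, and Peano's theorem gives a solution on the whole
interval $[0,T]$.

\subsection{A priori estimates}

Take $\zeta=\varphi_k-\Delta\varphi_k\in W_k$ in \eqref{weak:a} and
$\zeta=\sigma_k$ in \eqref{weak:c}. By \eqref{riesz} and the two lemmas,
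\begin{align}
\frac12\ddt\norm{\varphi_k}_{H^1}^2+c\norm{\mu_k}_{H^1}^2
&\le C\big(1+\norm{\varphi_k}_{H^1}^2+\norm{\sigma_k}_{H^1}^2\big),
\label{ineq:phi}\\
\frac\kappa2\ddt\norm{\sigma_k}^2+c\norm{\sigma_k}_{H^1}^2
&\le C\big(\norm{\varphi_k}_{H^1}^2+\norm{\sigma_\infty}_\Gamma^2\big),
\label{ineq:sigma}
\end{align}
where we may take the same $c$ and $C$ in both lines. Multiply
\eqref{ineq:sigma} by $M=1+C/c$ and add \eqref{ineq:phi}. With a new $C$, this
gives
\[
\frac12\ddt\big(\norm{\varphi_k}_{H^1}^2+M\kappa\norm{\sigma_k}^2\big)
+c\big(\norm{\mu_k}_{H^1}^2+\norm{\sigma_k}_{H^1}^2\big)
\le C\big(1+\norm{\varphi_k}_{H^1}^2+\norm{\sigma_\infty}_\Gamma^2\big).
\]
Since $\norm{\Pi_k\varphi_0}_{H^1}\le\norm{\varphi_0}_{H^1}$ and
$\norm{\Pi_k\sigma_0}\le\norm{\sigma_0}$, Gronwall's inequality yields
\begin{equation}\label{bound}
\sup_{[0,T]}\big(\norm{\varphi_k}_{H^1}^2+\kappa\norm{\sigma_k}^2\big)
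+\int_0^T\norm{\mu_k}_{H^1}^2+\norm{\sigma_k}_{H^1}^2\dt\le C.
\end{equation}
For $\zeta\in H^1$ we have
$(\pd_t\varphi_k,\zeta)=(\pd_t\varphi_k,\Pi_k\zeta)$, likewise for $\sigma_k$,
and $\norm{\Pi_k\zeta}_{H^1}\le\norm{\zeta}_{H^1}$. Inserting $\Pi_k\zeta$ in
\eqref{weak:a} and \eqref{weak:c}, and using \eqref{bound} and the boundedness
of the trace, we get
\begin{equation}\label{bound:t}
\norm{\varphi_k}_{H^1(0,T;(H^1)^*)}
+\norm{\kappa\sigma_k}_{H^1(0,T;(H^1)^*)}\le C.
\end{equation}

\subsection{Passing to the limit}\label{sec:limit}

By \eqref{bound} and \eqref{bound:t}, the $\varphi_k$ take their values in a
fixed compact subset of $L^2$, and
\[
\norm{\varphi_k(t)-\varphi_k(s)}^2
\le\norm{\varphi_k(t)-\varphi_k(s)}_{H^1}
\norm{\varphi_k(t)-\varphi_k(s)}_{(H^1)^*}\le C|t-s|^{1/2}.
\]
The Arzel\`a--Ascoli theorem and weak compactness give a subsequence along
which
\begin{alignat*}{2}
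\varphi_k&\to\varphi
&\quad&\text{in $C([0,T];L^2)$ and a.e.\ in $Q$},\\
(\varphi_k,\mu_k,\sigma_k)&\rightharpoonup(\varphi,\mu,\sigma)
&&\text{in } L^2(0,T;H^1)^3,\\
(\varphi_k,\kappa\sigma_k)&\rightharpoonup(\varphi,\kappa\sigma)
&&\text{in } H^1(0,T;(H^1)^*)^2.
\end{alignat*}
The limit inherits the bound \eqref{bound}, and so has the asserted regularity.
It has the correct initial values, since $u\mapsto u(0)$ is a bounded linear
map from $H^1(0,T;(H^1)^*)$ to $(H^1)^*$.

Test the Galerkin equations with $\zeta=\theta(t)e_j$, where
$\theta\in C_c^\infty(0,T)$ and $j\le k$, and integrate in time. The Lipschitz
property gives $\Psi'(\varphi_k)\to\Psi'(\varphi)$ in $L^2(Q)$. For
$f\in\{m,D,h\}$, dominated convergence gives
$f(\varphi_k)\zeta\to f(\varphi)\zeta$ and
$f(\varphi_k)\nabla\zeta\to f(\varphi)\nabla\zeta$ in $L^2(Q)$, and in
\eqref{weak} these factors are paired with weakly convergent ones. All other
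terms, including the boundary term, are continuous and affine in the unknowns.
We may thus let $k\to\infty$. Since $\theta$ is arbitrary, \eqref{weak} holds
for a.e.\ $t$ and all $\zeta=e_j$, and then for all $\zeta\in H^1$ by density.
This proves Theorem \ref{thm:ex}.\qed

\section{Continuous dependence}\label{sec:cts}

We prove Theorem \ref{thm:cts} with the test functions of
\cite[Section 6.4]{GL}, arranged in the same triangular way as above. In this
section the constants depend only on the quantities listed in the theorem.
Write
\begin{align*}
\sigma_1h(\varphi_1)-\sigma_2h(\varphi_2)&=h(\varphi_2)\sigma+q,
& q&=\sigma_1(h(\varphi_1)-h(\varphi_2)),\\
B(\nabla\varphi,\nabla\zeta)&=(\mu-\rho,\zeta),
& \rho&=A(\Psi'(\varphi_1)-\Psi'(\varphi_2))-\chi_\varphi\sigma,
\end{align*}
where the second line is the difference of the equations \eqref{weak:b}. As
$H^1\subset L^4$ for $d\le4$,
\[
|(q,\zeta)|\le C\norm{\sigma_1}\norm{\varphi}_{L^4}\norm{\zeta}_{L^4}
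\le C\norm{\varphi}_{H^1}\norm{\zeta}_{H^1},\qquad
\norm{\rho}\le C(\norm{\varphi}+\norm{\sigma}).
\]
The choices $\zeta=\mu$ and $\zeta=\varphi$ in the identity for
$B(\nabla\varphi,\nabla\zeta)$ show that, for every $\varepsilon>0$,
\begin{equation}\label{interp}
B(\nabla\varphi,\nabla\mu)\ge\tfrac12\norm{\mu}^2-\tfrac12\norm{\rho}^2,
\qquad
\norm{\varphi}_{H^1}^2\le\varepsilon\big(\norm{\mu}^2+\norm{\sigma}^2\big)
+C_\varepsilon\norm{\varphi}^2.
\end{equation}
Now test the difference of the equations \eqref{weak:a} with $\varphi$, and
that of the equations \eqref{weak:c} with $\sigma$. We use \ref{F:time}, the
first inequality in \eqref{interp}, Lemma \ref{lem:sigma} with
$\psi=\varphi_2$, and Young's inequality for the term $\lambda_c(q,\sigma)$.
The result is
\begin{align*}
\frac12\ddt\norm{\varphi}^2+c\norm{\mu}^2
&\le C\big(\norm{\varphi}_{H^1}^2+\norm{\sigma}^2\big),\\
\frac12\ddt\big(\kappa\norm{\sigma}^2\big)+c\norm{\sigma}_{H^1}^2
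&\le C\big(\norm{\varphi}_{H^1}^2+\norm{g}_\Gamma^2\big).
\end{align*}
Add $M=1+C/c$ times the second line to the first, and add
$\norm{\varphi}_{H^1}^2$ to both sides. Estimating $\norm{\varphi}_{H^1}^2$ on
the right by \eqref{interp} with $\varepsilon$ small, we reach
\[
\frac12\ddt\big(\norm{\varphi}^2+M\kappa\norm{\sigma}^2\big)
+\norm{\varphi}_{H^1}^2+\frac c2\big(\norm{\mu}^2+\norm{\sigma}_{H^1}^2\big)
\le C\big(\norm{\varphi}^2+\norm{g}_\Gamma^2\big).
\]
Gronwall's inequality and $\norm{\sigma}_\Gamma\le C\norm{\sigma}_{H^1}$
complete the proof.\qed

\section{Quasi-static nutrient}\label{sec:quasi}

To prove Theorem \ref{thm:quasi}, solve the $k$-th Galerkin system with
$\kappa=1/k$. The bounds \eqref{bound} and \eqref{bound:t} do not depend on
$\kappa$. They show that $\sigma_k/k$ tends to zero in $L^2(Q)$ and is bounded
in $H^1(0,T;(H^1)^*)$, so it tends weakly to zero in the latter space.
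Section \ref{sec:limit} then produces a weak solution for $\kappa=0$ with
$\varphi\in L^\infty(0,T;H^1)$. Taking $\zeta=\sigma$ in \eqref{weak:c} and
applying Lemma \ref{lem:sigma}, we find
\[
\norm{\sigma(t)}_{H^1}^2
\le C\big(\norm{\varphi(t)}_{H^1}^2+\norm{\sigma_\infty(t)}_\Gamma^2\big)
\quad\text{for a.e. } t,
\]
which gives the last assertion.\qed

\section{Discussion}\label{sec:disc}

Some restriction like \eqref{restriction} is unavoidable in a proof that needs
the free energy to be bounded below. Indeed, for constant $\varphi=s$ the
minimum over $\sigma$ of the integrand in \eqref{energy} is
$A\Psi(s)-\chi_\varphi^2(1-s)^2/(2\chi_\sigma)$. If $\chi_\varphi>0$ and $A$ is
small, this tends to $-\infty$ as $|s|\to\infty$. Theorem \ref{thm:ex} shows
that solutions exist globally in this regime too.

The Lipschitz continuity of $\Psi'$ is a hypothesis of \cite[Theorem 2.1]{GL},
but the existence proof there uses only continuity and linear growth of
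$\Psi'$, together with the lower bounds on $\Psi$ and $A$. A small change
covers such potentials as well, still without \eqref{restriction}. Let
$\Psi\in C^1(\R)$ be non-negative with $|\Psi'(s)|\le C(1+|s|)$, and use the
test function
\[
w=\varphi-\Delta\varphi+\tfrac AB\Pi_k\Psi'(\varphi),
\]
which is closer to the one in \cite[Section 6.2]{GL} and \cite{GLD}. Then
$r=-B\varphi-\chi_\varphi\sigma$ and
$\norm{w}^2=(\varphi,w)_{H^1}+\frac AB(\Psi'(\varphi),w)\le CN\norm{w}_{H^1}$,
so the proof of Lemma \ref{lem:phi} is unchanged. The quantity differentiated
in \eqref{ineq:phi} gains the term $\frac AB\int_\Omega\Psi(\varphi_k)\dx$,
which is non-negative and, at $t=0$, bounded uniformly in $k$. Since
$u\mapsto\Psi'(u)$ is still continuous on $L^2(\Omega)$ and on $L^2(Q)$, the
rest of Sections \ref{sec:ex} and \ref{sec:quasi} applies.

As in \cite{GL}, the potential grows at most quadratically, and the quartic
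double well is not covered.

\section{Conclusion}

When $\Psi'$ is Lipschitz, the potential and the chemotaxis term are lower
order perturbations in the Cahn--Hilliard equation, and the existence theory
for \eqref{model} does not need the thermodynamic structure of the model. One
estimate for $\norm{\varphi}_{H^1}^2+M\kappa\norm{\sigma}^2$ gives weak
solutions for both the parabolic and the quasi-static nutrient, whatever the
strength of chemotaxis and active transport.

\end{document}
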